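\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\Frac}{\mathrm{Frac}\,}

\title{On fixed point free locally nilpotent derivations of maximal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By theorems of Rentschler and Kaliman, a free action of the additive group on an affine space of dimension at most three is a translation. In dimension four this is false, but the known counterexamples still preserve a coordinate. We show that this weaker property fails as well. For every $n\geqslant 4$ we construct an explicit fixed point free locally nilpotent derivation of rank $n$ of the polynomial algebra in $n$ variables over a field of characteristic zero. Its kernel contains no variable, and not even a stable variable. Moreover, the kernel has only one non-zero locally nilpotent derivation up to equivalence. The proofs are based on an estimate for the degrees of the invariants, obtained from a second derivation commuting with the given one.

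\smallskip
\noindent
{\small {\bf Keywords}. Polynomial ring, locally nilpotent derivation, free action, rank, stable variable, semi-rigid ring.}

\smallskip
\noindent
{\small {\bf 2020 MSC}. Primary: 14R20, 13N15; Secondary: 14R10, 13A50.}
\end{abstract}

\section{Introduction}

Throughout the paper, $k$ is a field of characteristic zero, all rings are commutative $k$-algebras, and all derivations are $k$-linear. We write $R^{[n]}$ for a polynomial ring in $n$ variables over $R$. A derivation $\partial$ of $R$ is {\it locally nilpotent} (an LND, for short) if every element of $R$ is annihilated by some power of $\partial$. Such derivations correspond to actions of the additive group $\bG_a$ on $\mathrm{Spec}\,R$, and the kernel $\Ker\partial$ is the ring of invariants. We call $\partial$ {\it fixed point free} if $\partial(R)$ generates the unit ideal. In characteristic zero this means exactly that the action is free.

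A basic invariant of an LND of $k^{[n]}$ is its {\it rank}. It equals $n-j$, where $j$ is the largest number of members of one coordinate system that lie in the kernel. Translations have rank $1$, and an LND has the maximal rank $n$ if and only if its kernel contains no variable. The first LNDs of maximal rank in dimension $n\geqslant 3$ were found by Freudenburg \cite{F98}. Further examples in dimension three are given in \cite{Fr97,DG}. All these actions have fixed points.

In small dimensions this cannot be avoided. Every free $\bG_a$-action on $\bA^2$ or $\bA^3$ is a translation, by the theorems of Rentschler \cite{Re} and Kaliman \cite{K04}. In dimension four there are free actions which are not translations; see Winkelmann \cite{W} and Deveney, Finston and Gehrke \cite{DFG}. However, these actions are triangular, and so they preserve a coordinate. The positive results in dimension four also rely on an invariant coordinate. A proper action on $\bA^4$ is a translation if it is triangular \cite{DFJ} or, more generally, if it preserves a coordinate \cite{K18}. Indeed, an invariant coordinate turns a free action on $\bA^4$ into a family of translations of $\bA^3$. The recent counterexamples to cancellation in \cite[Theorem B]{ADWW} give new free actions on affine spaces of dimension at least five, and these too preserve a coordinate.

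This leads to the following problem, which to our knowledge has remained open: {\it does every free $\bG_a$-action on $\bA^4$ preserve a coordinate?} More generally, for which $n\geqslant 2$ can a fixed point free LND of $k^{[n]}$ have rank $n$? We give a complete answer.

\begin{thm}\label{main}
For every $n\geqslant 4$ there exists a fixed point free LND $\Delta$ of $k^{[n]}$ with the following properties:
\begin{enumerate}
\item[\rm (i)] $\Delta$ has rank $n$; moreover, no element of $\Ker\Delta$ is a stable variable;
\item[\rm (ii)] all non-zero LNDs of the ring $\Ker\Delta$ have the same kernel.
\end{enumerate}
Hence, for $n\geqslant 2$, a fixed point free LND of $k^{[n]}$ of rank $n$ exists if and only if $n\geqslant 4$.
\end{thm}

The derivation in four variables is written out in Example~\ref{ex4}. The assertion on stable variables is stronger than the assertion on the rank, since $\bC^{[4]}$ contains a non-variable which is a stable variable and all of whose fibres are affine spaces \cite{OAI}. Polynomials with such fibres do not rescue the reduction to dimension three either: for $n=4$, no invariant of our action has general fibres isomorphic to $\bC^3$ (Corollary~\ref{fibres}). Part (ii) is related to Freudenburg's question whether the kernel of an LND of a polynomial ring can be rigid \cite[Chapter 11]{F}. We do not answer that question, but our kernels are semi-rigid, which is the next strongest property.

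Let us describe the method. We start with an LND $D$ of maximal rank in $n-1$ variables, obtained by a local slice construction \cite{Fr97}, and we put $\Delta=D+h\,\partial/\partial s$ for a new variable $s$. This is a special case of the commuting construction of Dasgupta and Gaifullin \cite[Lemma 3.2]{DG}. In particular, $\partial/\partial s$ commutes with $\Delta$ and acts on $\Ker\Delta$. Along certain divisors the orbits of $D$ break into several components, and we choose $h$ so that its integral from one component to another has a pole of high order. This forces the leading coefficient in $s$ of every invariant to be highly divisible (Proposition~\ref{div}). On the other hand, a Jacobian identity bounds the degree of this coefficient from above. The two bounds are incompatible if the invariant is a variable (Proposition~\ref{est}).

Both ingredients have well-known antecedents. The role of such poles is familiar from Danielewski surfaces \cite{Fi,ML01}, and degree estimates for Jacobians were used by Makar-Limanov \cite{ML96} and by Shestakov and Umirbaev \cite{SU}.

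\section{Preliminaries}

We refer to \cite[Chapter 1]{F} for the following facts. Let $R$ be a domain and $\partial$ a non-zero LND of $R$. The subring $\Ker\partial$ is factorially closed: if a non-zero product lies in $\Ker\partial$, then so do its factors. In particular, $\Ker\partial$ is algebraically closed in $R$, and it is a UFD if $R$ is a UFD. Choose $\rho\in R$ with $\partial\rho\neq 0=\partial^2\rho$, and put $L=\Frac(\Ker\partial)$. Then the localization of $R$ at $\Ker\partial\setminus\{0\}$ is the polynomial ring $L[\rho]$, and
\begin{equation}\label{cyl}
R\subseteq L[\rho],\qquad R\cap L=\Ker\partial .
\end{equation}

\begin{defn}
{\em An element of $B=k^{[n]}$ is a {\it stable variable} if it is a variable of $B^{[l]}=k^{[n+l]}$ for some $l\geqslant 0$. A domain is {\it semi-rigid} if all its non-zero LNDs have the same kernel.}
\end{defn}

The next theorem is due to Rentschler \cite{Re} for $n=2$ and to Kaliman \cite{K04} for $n=3$; see \cite{DK} for arbitrary $k$. It accounts for the cases $n=2,3$ of Theorem~\ref{main}.

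\begin{thm}\label{kal}
If $n\leqslant 3$, then every fixed point free LND of $k^{[n]}$ is a partial derivative in a suitable coordinate system.
\end{thm}

The following results are needed only in Corollary~\ref{fibres}. Part (i) is a case of the generic equivalence theorem of Kraft and Russell \cite{KR}, part (ii) is due to Fujita, Miyanishi and Sugie \cite{Fu,MS}, and part (iii) is due to Kaliman \cite{K02}.

\begin{thm}\label{known}
\begin{enumerate}
\item[\rm (i)] If the general fibres of $\varphi\in\bC^{[n]}$ are isomorphic to $\bC^{n-1}$, then there is a finite extension $E$ of $\bC(\varphi)$ such that $\bC^{[n]}\otimes_{\bC[\varphi]}E=E^{[n-1]}$.
\item[\rm (ii)] If $S$ is a complex affine surface with $S\times\bC\cong\bC^3$, then $S\cong\bC^2$.
\item[\rm (iii)] A polynomial in $\bC^{[3]}$ whose general fibres are isomorphic to $\bC^2$ is a variable.
\end{enumerate}
\end{thm}

We end this section with an elementary lemma on valuations.

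\begin{lem}\label{discs}
Let $\nu$ be a discrete valuation of a field $E$ with valuation ring $\cO$. Let $\Phi\in E[T]$ have degree $d$ and leading coefficient $a$. Suppose that $\alpha\neq\beta$ are elements of $E$ such that $\Phi(T-\alpha)$ and $\Phi(T-\beta)$ lie in $\cO[T]$. Then
$$2\nu(a)\geqslant -d\,\nu(\alpha-\beta).$$
\end{lem}

\begin{proof}
Extend $\nu$ to a splitting field and write $\Phi=a\prod_{i=1}^d(T-\gamma_i)$. By Gauss's lemma,
$$\nu(a)+\sum_i\min\{0,\nu(\alpha+\gamma_i)\}\geqslant 0,\qquad
\nu(a)+\sum_i\min\{0,\nu(\beta+\gamma_i)\}\geqslant 0.$$
For each $i$, at least one of $\nu(\alpha+\gamma_i)$ and $\nu(\beta+\gamma_i)$ is at most $\nu(\alpha-\beta)$. It remains to add the two inequalities.
\end{proof}

\section{A homogeneous derivation of maximal rank}

Fix $n\geqslant 4$, and put $m=n-4$ and $C=k[x,y,z,t_1,\ldots,t_m]$. We use the standard grading of $C$. Define the homogeneous polynomials
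$$f=xz-y^2,\qquad u_j=f^{j}t_j-x^{2j+1}\quad(1\leqslant j\leqslant m),$$
$$P=\begin{cases} f&\text{if } m=0,\\ (u_1^2-f^3)\,u_1\cdots u_m&\text{if } m\geqslant 1.\end{cases}$$
Let $e$ be the degree of $P$ plus one. Thus $e=3$ if $m=0$, and $e=m^2+2m+7$ if $m\geqslant 1$. Finally, put
$$r=Py+x^e,\qquad g=P^2z+2Px^{e-1}y+x^{2e-1},\qquad v=f^{m(m+1)/2}Pg.$$
These polynomials are homogeneous too, and
\begin{equation}\label{rel}
xg=r^2+P^2f.
\end{equation}

\begin{lem}\label{coprime}
The following statements hold in $C$:
\begin{enumerate}
\item[\rm (i)] $P$ is coprime to $xrg$, and $g$ is coprime to $Pfr$;
\item[\rm (ii)] if $m\geqslant 1$, then $f$ is coprime to $Pg$.
\end{enumerate}
\end{lem}

\begin{proof}
Modulo $x$ we have $f\equiv -y^2$ and $u_j\equiv f^jt_j$, so $x\nmid P$. Modulo $P$ we have $r\equiv x^e$ and $g\equiv x^{2e-1}$. Hence $P$ is coprime to $xrg$.

Let $m\geqslant 1$ and $\varepsilon=(-1)^m$. Modulo the prime element $f$ we have $u_j\equiv -x^{2j+1}$. Hence $P\equiv\varepsilon x^{e-1}$ and $g\equiv x^{2e-2}(z+2\varepsilon y+x)$, which proves (ii).

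Thus $g$ is coprime to $Pf$ for every $m\geqslant 0$. By (\ref{rel}), it is also coprime to $r$.
\end{proof}

Let $K=k(f,g,u_1,\ldots,u_m)$. Note that $P,v\in K$. Define $X,Y\in K[T]$ by
$$X(T)=\frac{T^2+P^2f}{g},\qquad Y(T)=\frac{T-X(T)^e}{P}.$$
Then
\begin{equation}\label{param}
x=X(r),\quad y=Y(r),\quad z=\frac{g-2Px^{e-1}y-x^{2e-1}}{P^2},\quad t_j=\frac{u_j+x^{2j+1}}{f^j}.
\end{equation}
Hence $C\subseteq K[r]$. Comparing transcendence degrees, we see that $f,g,u_1,\ldots,u_m,r$ are algebraically independent over $k$. We consider the derivation
$$D=v\,\frac{\partial}{\partial r}$$
of $K[r]$, and the differential forms
$$\eta=df\wedge dg\wedge du_1\wedge\ldots\wedge du_m,\qquad
\omega=dx\wedge dy\wedge dz\wedge dt_1\wedge\ldots\wedge dt_m .$$

\begin{prop}\label{base}
The following statements hold:
\begin{enumerate}
\item[\rm (i)] $\eta\wedge db=\pm(Db)\,\omega$ for all $b\in K[r]$, with a fixed sign;
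\item[\rm (ii)] $D$ restricts to a homogeneous LND of $C$ with kernel $A:=C\cap K$;
\item[\rm (iii)] the differential of every element of $A$ vanishes at the origin.
\end{enumerate}
\end{prop}

\begin{proof}
(i) It suffices to take $b=r$. Modulo $df$ and the $du_j$ we have $dP\equiv 0$. Therefore
$$dr\equiv P\,dy+ex^{e-1}dx,\qquad x\,dg+g\,dx\equiv 2r\,dr,$$
and so $dg\wedge dr\equiv-(Pg/x)\,dx\wedge dy$. Also $df\wedge dx\wedge dy=x\,dx\wedge dy\wedge dz$. It follows that
$$\eta\wedge dr=\pm Pg\;dx\wedge dy\wedge dz\wedge du_1\wedge\ldots\wedge du_m=\pm v\,\omega .$$

(ii) By (i), $D$ is, up to sign, the Jacobian derivation of the homogeneous polynomials $f,g,u_1,\ldots,u_m$. So it preserves $C$ and is homogeneous. It is locally nilpotent on $K[r]$ with kernel $K$.

(iii) Since $A$ is graded, we have to show that it contains no non-zero linear form. As polynomials in $r$ over $K$, the variables $x,t_1,\ldots,t_m,y$ and $z=(y^2+f)/x$ have degrees
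$$2,\ 6,\ \ldots,\ 4m+2,\ 2e,\ 4e-2.$$
These numbers are positive and distinct, because $2e>4m+2$. So no non-zero linear form lies in $K$.
\end{proof}

For $m=0$, the derivation $D$ is, up to sign, the rank $3$ derivation of Freudenburg \cite{F98}. For $m\geqslant 1$, it is a version with parameters of the same local slice construction.

\section{A fixed point free derivation}

Let $B=C[s]=k^{[n]}$, and extend $D$ to $B$ by $Ds=0$. We define
$$\Delta=D+h\,\frac{\partial}{\partial s},\qquad\text{where}\quad h=1+y^4Dx .$$

\begin{ex}\label{ex4}
{\em Let $n=4$. Then $B=k[x,y,z,s]$, $f=xz-y^2$, and
\begin{align*}
\Delta x&=2f(fy+x^3), & \Delta y&=f^2z-4fx^2y-5x^5,\\
\Delta z&=-2x(fxz+4fy^2+5x^3y), & \Delta s&=1+2fy^4(fy+x^3).
\end{align*}}
\end{ex}

All integrals below are formal integrals of polynomials. Put
$$H=\frac{r}{v}+\int_0^rY(T)^4X'(T)\,dT\ \in K[r].$$
By (\ref{param}), we have $DH=h$. We denote $\Ker\Delta\subseteq B$ by $Z$, and we write $\varphi_s$ for $\partial\varphi/\partial s$.

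\begin{prop}\label{delta}
The derivation $\Delta$ is a fixed point free LND of $B$, and $Z=B\cap K[s-H]$. The derivation $\partial/\partial s$ restricts to a non-zero LND of $Z$ with kernel $A$.
\end{prop}

\begin{proof}
We have $\Delta s-y^4\Delta x=1$, so $\Delta$ is fixed point free. Next, $B\subseteq K[r,s]=K[r,s-H]$, and $\Delta$ extends to a $K$-derivation of this ring with $\Delta r=v$ and $\Delta(s-H)=0$. Hence $\Delta$ is locally nilpotent and $Z=B\cap K[s-H]$.

Clearly $\partial/\partial s$ preserves $Z$, and its kernel on $Z$ is $Z\cap C=A$. Finally, $c(s-H)\in Z$ for a suitable non-zero $c\in k[f,g,u_1,\ldots,u_m]$, so $Z\neq A$.
\end{proof}

Our next aim is to study leading coefficients of invariants. The following lemma describes two components of a degenerating orbit of $D$ and computes the pole of the integral of $h$ between them.

\begin{lem}\label{period}
Assume that $k$ is algebraically closed. Let $p$ be a prime factor of $Pg$ in $C$, let $\cO=C_{(p)}$, and let $\nu$ be the valuation of $\cO$. Then there is a $K$-automorphism $\sigma$ of $K[r]$ such that
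$$\sigma(C)\subseteq\cO,\qquad \sigma H\neq H,\qquad \nu(\sigma H-H)\leqslant -4\,\nu(Pg).$$
\end{lem}

\begin{proof}
Put $\mu=\nu(Pg)>0$. By Lemma~\ref{coprime}, $p$ divides exactly one of $P$ and $g$. The same lemma shows that $r$ is a unit of $\cO$, that $f$ is a unit of $\cO$ if $m\geqslant1$, and that $\nu(v)=\mu$. Thus
\begin{equation}\label{time}
\nu(r/v)=-\mu .
\end{equation}

\smallskip
\noindent
{\it Case 1: $p\mid P$.} Here $x$ and $g$ are units of $\cO$. Let $\zeta$ be a primitive root of unity of order $2e-1$, and put $\sigma(r)=\zeta r$. For an indeterminate $\theta$, relation (\ref{rel}) gives
$$X(\theta r)=\theta^2x+(1-\theta^2)\frac{P^2f}{g}.$$
Since $x^e\equiv r$ modulo $P$, we obtain the following congruences modulo $P\cO[\theta]$:
\begin{equation}\label{cong}
X(\theta r)\equiv\theta^2x,\qquad P\,Y(\theta r)\equiv r(\theta-\theta^{2e}).
\end{equation}
Putting $\theta=\zeta$, we see that $\sigma(x)$ is a unit of $\cO$ and that $\sigma(y)\in\cO$. Hence $\sigma(z)=(\sigma(y)^2+f)/\sigma(x)$ and $\sigma(t_j)=(u_j+\sigma(x)^{2j+1})/f^j$ lie in $\cO$.

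We have $\sigma H-H=(\zeta-1)r/v+I$, where
$$I=\int_r^{\zeta r}Y(T)^4X'(T)\,dT=\frac{2r^2}{g}\int_1^{\zeta}Y(\theta r)^4\,\theta\,d\theta .$$
By (\ref{cong}), $P^4I$ lies in $\cO$, and modulo $p$
$$P^4I\equiv\frac{2r^6}{g}\int_1^\zeta\theta^5(1-\theta^{2e-1})^4d\theta
=\frac{2r^6}{g}\,(\zeta^6-1)\int_0^1\theta^5(1-\theta^{2e-1})^4d\theta .$$
The last integral is a positive rational number. Moreover $\zeta^6\neq1$, since $2e-1=5$ or $2e-1\geqslant 19$. So $\nu(I)=-4\mu$. By (\ref{time}), $\nu(\sigma H-H)=-4\mu$.

\smallskip
\noindent
{\it Case 2: $p\mid g$.} Here $P$ is a unit of $\cO$. Put $\sigma(r)=-r$. Then $\sigma$ fixes $x$ and all $t_j$, and (\ref{param}) shows that $\sigma(y),\sigma(z)\in\cO$.

We have $H-\sigma H=2r/v+I$, where $I=\int_{-r}^rY(T)^4X'(T)\,dT$. Since $X'(T)=2T/g$ is odd, only the odd part of $Y^4$ contributes to $I$. This odd part is $-4P^{-4}(TX^{3e}+T^3X^e)$. Put
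$$W(\theta)=gX(\theta r)=r^2(\theta^2-1)+gx .$$
The substitution $T=\theta r$ gives
$$I=-\frac{8r^3}{P^4g^{3e+1}}\int_{-1}^1\Big(\theta^2W(\theta)^{3e}+g^{2e}r^2\theta^4W(\theta)^e\Big)\,d\theta .$$
The integral on the right lies in $\cO$. Modulo $p$ it equals $r^{6e}\int_{-1}^1\theta^2(\theta^2-1)^{3e}d\theta$, which is non-zero because the integrand does not change sign on $[-1,1]$. So $\nu(I)=-(3e+1)\mu$. By (\ref{time}), $\nu(\sigma H-H)=-(3e+1)\mu\leqslant-4\mu$.
\end{proof}

\begin{prop}\label{div}
Let $\varphi\in Z$ have degree $d\geqslant 0$ in $s$, and let $a\in C$ be its leading coefficient. Then $a\in(Pg)^{2d}A$.
\end{prop}

\begin{proof}
By Proposition~\ref{delta}, $\varphi=\Phi(s-H)$ for some $\Phi\in K[T]$ of degree $d$ with leading coefficient $a$. In particular $a\in K$, and it suffices to show that $(Pg)^{2d}$ divides $a$ in $C$. For this we may assume that $k$ is algebraically closed.

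Let $p$ be a prime factor of $Pg$, and take $\cO$, $\nu$ and $\sigma$ as in Lemma~\ref{period}. Apply $\sigma$ to the coefficients of $\varphi\in C[s]$. We find that both $\Phi(s-H)$ and $\Phi(s-\sigma H)$ lie in $\cO[s]$. By Lemmas~\ref{discs} and~\ref{period}, $2\nu(a)\geqslant 4d\,\nu(Pg)$. This holds for every such $p$, and the claim follows.
\end{proof}

\section{The rank and the kernel}

In this section we prove Theorem~\ref{main}. The field $\Frac Z=K(s-H)$ has transcendence degree $n-1$ over $k$. Consider its non-zero $(n-1)$-form
$$\Theta=\eta\wedge d(s-H).$$
Every $\varphi\in Z$ is a polynomial in $s-H$ over $K$, and therefore
\begin{equation}\label{jac}
\eta\wedge d\varphi=\varphi_s\,\Theta\qquad\text{for all }\varphi\in Z.
\end{equation}
On the other hand, Proposition~\ref{base}(i) gives
\begin{equation}\label{reg}
\Theta=\eta\wedge ds\mp h\,\omega\ \in\ \Omega^{n-1}_{B/k}.
\end{equation}
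That is, $\Theta$ has polynomial coefficients as a form on $\bA^n$.

Let $L\supseteq k$ be a field and $L[\rho]=L^{[1]}$. For the rest of the paper, $\deg$ denotes the degree in $\rho$. Choose a transcendence basis $\{w_i\}$ of $L$ over $k$. The differentials $dw_i$ and $d\rho$ form a basis of $\Omega^1_{L(\rho)/k}$. The dual derivations $\partial/\partial w_i$ and $\partial/\partial\rho$ preserve $L[\rho]$ and do not increase $\deg$. By the {\it coefficients} of a differential form over $L(\rho)$ we mean its coefficients with respect to exterior products of this basis.

\begin{prop}\label{est}
Let $Z\subseteq L[\rho]$ be an inclusion of $k$-algebras, and suppose that all coefficients of $\Theta$ lie in $L[\rho]$. If $\varphi\in Z$ is non-zero and has degree $d$ in $s$, then
$$\deg\varphi\geqslant\frac d3\,\deg(Pg).$$
If, moreover, $L$ contains an element of $Z\setminus A$, then $L$ contains $A$.
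\end{prop}

\begin{proof}
Put
$$\tau=\deg(Pg),\qquad \kappa=\deg f+\deg g+\deg u_1+\ldots+\deg u_m .$$
If $m=0$, then $\kappa=\tau$. If $m\geqslant1$, then $\kappa-\deg f\leqslant\tau$ and
$$3\deg f\leqslant\max\{2\deg u_1,\ \deg(u_1^2-f^3)\}\leqslant 2\tau .$$
In both cases $\kappa\leqslant 5\tau/3$.

Since the characteristic is zero, $\Theta$ remains non-zero over $L(\rho)$. Let $J\in L[\rho]$ be one of its non-zero coefficients. Take $\psi\in Z$ with $\psi_s\neq0$. By (\ref{jac}), $\psi_sJ$ is a maximal minor of the Jacobian matrix of $f,g,u_1,\ldots,u_m,\psi$ with respect to the $w_i$ and $\rho$. Hence
$$\deg\psi_s\leqslant\deg(\psi_sJ)\leqslant\deg\psi+\kappa .$$

Let $a$ be the leading coefficient of $\varphi$ in $s$. All derivatives of $\varphi$ with respect to $s$ lie in $Z$, and the $d$-th one is $d!\,a$. Applying the last inequality $d$ times, we get $\deg a\leqslant\deg\varphi+d\kappa$. On the other hand, $\deg a\geqslant 2d\tau$ by Proposition~\ref{div}. Thus
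$$\deg\varphi\geqslant d(2\tau-\kappa)\geqslant d\tau/3 .$$

Finally, let $\varphi\in L\cap(Z\setminus A)$. Then $d\geqslant1$ and $\deg\varphi=0$. So $\tau=0$, and hence $\kappa=0$. This means that $f,g,u_1,\ldots,u_m\in L$. Therefore $A\subseteq K\subseteq L$.
\end{proof}

We apply this estimate in two situations. The first concerns derivations of rings containing $B$.

\begin{thm}\label{absolute}
Let $R$ be a domain containing $B$, and let $\partial$ be an LND of $R$. If $\partial$ annihilates an element of $Z\setminus A$, then $\partial$ annihilates $A$.
\end{thm}

\begin{proof}
We may assume that $\partial\neq 0$. Then $B\subseteq R\subseteq L[\rho]$ as in (\ref{cyl}). By (\ref{reg}), $\Theta$ is a sum of forms $b_0\,db_1\wedge\ldots\wedge db_{n-1}$ with $b_i\in B$. So its coefficients lie in $L[\rho]$. By Proposition~\ref{est}, $A\subseteq R\cap L=\Ker\partial$.
\end{proof}

\begin{cor}\label{rank}
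No element of $Z$ is a stable variable of $B$. In particular, $\Delta$ has rank~$n$.
\end{cor}

\begin{proof}
Suppose that $\varphi\in Z$ is a member of a coordinate system of $B^{[l]}$. Its differential vanishes nowhere, so $\varphi\notin A$ by Proposition~\ref{base}(iii). The partial derivatives with respect to the other members of this system are LNDs which annihilate $\varphi$. By Theorem~\ref{absolute}, they annihilate $f$ and $g$. Hence $f,g\in k[\varphi]$. This is impossible, because $f$ and $g$ are algebraically independent.
\end{proof}

The second situation concerns derivations of $Z$ itself. These need not extend to $B$, so the hypothesis of Proposition~\ref{est} requires a separate argument.

\begin{thm}\label{semirigid}
Every non-zero LND of $Z$ has kernel $A$. Thus $Z$ is semi-rigid.
\end{thm}

\begin{proof}
Let $\partial$ be a non-zero LND of $Z$, and take $L$ and $\rho\in Z$ as in (\ref{cyl}). Choose a transcendence basis $w_1,\ldots,w_{n-2}$ of $L$ inside $\Ker\partial$. Put $\xi=dw_1\wedge\ldots\wedge dw_{n-2}$. Then
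$$\Theta=J\,\xi\wedge d\rho\qquad\text{for some } J\in L(\rho).$$
We claim that $J\in L[\rho]$.

The ring $L[\rho]$ is a localization of the UFD $Z$. So each of its non-zero prime ideals is generated by a prime element $\pi$ of $Z$ which divides no non-zero element of $\Ker\partial$. Since $Z$ is factorially closed in $B$, the element $\pi$ is prime in $B$ and $\pi B\cap Z=\pi Z$. Hence the valuation of $\cO=B_{(\pi)}$ extends the $\pi$-adic valuation of $L[\rho]$, and the $w_i$ remain algebraically independent in the residue field $E$ of $\cO$.

As the characteristic is zero, the $dw_i$ are linearly independent in $\Omega^1_{E/k}$. The exact sequence
$$0\longrightarrow E\,d\pi\longrightarrow\Omega^1_{\cO/k}\otimes E\longrightarrow\Omega^1_{E/k}\longrightarrow0$$
now shows that $\xi\wedge d\pi$ is non-zero modulo $\pi$. We have $\xi\wedge d\pi=(\partial\pi/\partial\rho)\,\xi\wedge d\rho$, where $\partial\pi/\partial\rho\in L[\rho]\subseteq\cO$. So the element $\xi\wedge d\rho$ of the free module $\Omega^{n-1}_{\cO/k}$ is non-zero modulo $\pi$ as well. By (\ref{reg}), $\Theta$ lies in this module. Therefore $J\in\cO$, that is, $J$ has no pole at $\pi$. This proves the claim.

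By Proposition~\ref{est}, either $\Ker\partial\subseteq A$ or $A\subseteq\Ker\partial$. Both rings are algebraically closed in $Z$ and have transcendence degree $n-2$ over $k$. Hence they are equal.
\end{proof}

Theorem~\ref{main} follows from Proposition~\ref{delta}, Corollary~\ref{rank}, Theorem~\ref{semirigid} and Theorem~\ref{kal}. We record two further consequences.

\begin{cor}
Every LND of $B$ commuting with $\Delta$ annihilates $A$. In particular, $\Delta$ does not belong to any triple of pairwise commuting LNDs that are linearly independent over $B$.
\end{cor}

\begin{proof}
An LND commuting with $\Delta$ restricts to an LND of $Z$, so it annihilates $A$ by Theorem~\ref{semirigid}. The derivations of $B$ annihilating $A$ form a $B$-module of rank two.
\end{proof}

\begin{cor}\label{fibres}
Let $k=\bC$ and $n=4$. Then no $\varphi\in Z$ has general fibres isomorphic to~$\bC^3$.
\end{cor}

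\begin{proof}
Suppose that $\varphi\in Z$ has such fibres. First let $\varphi\notin A$. By Theorem~\ref{known}(i), $B$ embeds in $E^{[3]}$, where $E$ is a finite extension of $\bC(\varphi)$. The three partial derivatives of $E^{[3]}$ annihilate $\varphi$. By Theorem~\ref{absolute}, $f,g\in E$. This contradicts the algebraic independence of $f$ and $g$.

Now let $\varphi\in A\subseteq\bC[x,y,z]$. The fibres of $\varphi$ in $\bC^4$ are cylinders over its fibres in $\bC^3$. By parts (ii) and (iii) of Theorem~\ref{known}, $\varphi$ is a variable. This contradicts Corollary~\ref{rank}.
\end{proof}

\begin{rem}
{\em Let $k=\bC$. The action defined by $\Delta$ is not proper. To see this, take $\sigma$ and $I$ from Case 2 of Lemma~\ref{period}. The rational functions $I$ and $r/v$ are homogeneous of degrees $5$ and $-\alpha$ respectively, for some $\alpha>0$. Let a point $q\in\bC^{n-1}$ with $v(q)\neq 0$ tend to a general point of a component of $\{g=0\}$. Its image $q'$ under $\sigma$ stays bounded. Choose $\lambda$ with
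$$\lambda^{\alpha+5}=-\frac{2r(q)}{v(q)\,I(q)}.$$
Then $\lambda\to 0$ and $H(\lambda q)=H(\lambda q')$. So the points $(\lambda q,0)$ and $(\lambda q',0)$ lie on one orbit, and both tend to the origin. The time $-2r(q)/(\lambda^\alpha v(q))$ between them tends to infinity.}
\end{rem}

Thus our examples do not decide whether the invariant coordinate can be removed from the hypotheses of Kaliman's theorem on proper actions \cite{K18}. They show that its existence cannot be deduced from freeness alone.

{\small
\begin{thebibliography}{99}

\bibitem{ADWW} A. Asok, A. Dubouloz, M. Wendt, T. Wittich, {\it On biregular cancellation: reconsidering the theorem economy}, arXiv:2612.13509 (2026).

\bibitem{DK} D. Daigle, S. Kaliman, {\it A note on locally nilpotent derivations and variables of $k[X,Y,Z]$}, Canad. Math. Bull. 52 (2009), 535--543.

\bibitem{DG} N. Dasgupta, S. Gaifullin, {\it On locally nilpotent derivations of polynomial algebra in three variables}, arXiv preprint (2023).

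\bibitem{DFG} J. K. Deveney, D. R. Finston, M. Gehrke, {\it $G_a$ actions on $\bC^n$}, Comm. Algebra 22 (1994), 4977--4988.

\bibitem{DFJ} A. Dubouloz, D. R. Finston, I. Jaradat, {\it Proper triangular $\bG_a$-actions on $\bA^4$ are translations}, Algebra Number Theory 8 (2014), 1959--1984.

\bibitem{Fi} K.-H. Fieseler, {\it On complex affine surfaces with $\bC^+$-action}, Comment. Math. Helv. 69 (1994), 5--27.

\bibitem{Fr97} G. Freudenburg, {\it Local slice constructions in $k[X,Y,Z]$}, Osaka J. Math. 34 (1997), 757--767.

\bibitem{F98} G. Freudenburg, {\it Actions of $\bG_a$ on $\bA^3$ defined by homogeneous derivations}, J. Pure Appl. Algebra 126 (1998), 169--181.

\bibitem{F} G. Freudenburg, {\it Algebraic Theory of Locally Nilpotent Derivations}, second edition, Encyclopaedia Math. Sci. 136, Springer, 2017.

\bibitem{Fu} T. Fujita, {\it On Zariski problem}, Proc. Japan Acad. Ser. A Math. Sci. 55 (1979), 106--110.

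\bibitem{K02} S. Kaliman, {\it Polynomials with general $\bC^2$-fibers are variables}, Pacific J. Math. 203 (2002), 161--190.

\bibitem{K04} S. Kaliman, {\it Free $\bC_+$-actions on $\bC^3$ are translations}, Invent. Math. 156 (2004), 163--173.

\bibitem{K18} S. Kaliman, {\it Proper $\bG_a$-actions on $\bC^4$ preserving a coordinate}, Algebra Number Theory 12 (2018), 227--258.

\bibitem{KR} H. Kraft, P. Russell, {\it Families of group actions, generic isotriviality, and linearization}, Transform. Groups 19 (2014), 779--792.

\bibitem{ML96} L. Makar-Limanov, {\it On the hypersurface $x+x^2y+z^2+t^3=0$ in $\bC^4$ or a $\bC^3$-like threefold which is not $\bC^3$}, Israel J. Math. 96 (1996), 419--429.

\bibitem{ML01} L. Makar-Limanov, {\it On the group of automorphisms of a surface $x^ny=P(z)$}, Israel J. Math. 121 (2001), 113--123.

\bibitem{MS} M. Miyanishi, T. Sugie, {\it Affine surfaces containing cylinderlike open sets}, J. Math. Kyoto Univ. 20 (1980), 11--42.

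\bibitem{OAI} OpenAI, {\it A stable coordinate that is not a coordinate in four variables}, preprint (2026), github.com/openai/math.

\bibitem{Re} R. Rentschler, {\it Op\'erations du groupe additif sur le plan affine}, C. R. Acad. Sci. Paris S\'er. A 267 (1968), 384--387.

\bibitem{SU} I. P. Shestakov, U. U. Umirbaev, {\it Poisson brackets and two-generated subalgebras of rings of polynomials}, J. Amer. Math. Soc. 17 (2004), 181--196.

\bibitem{W} J. Winkelmann, {\it On free holomorphic $\bC$-actions on $\bC^n$ and homogeneous Stein manifolds}, Math. Ann. 286 (1990), 593--612.

\end{thebibliography}
}

\end{document}
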